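\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\C}{\mathcal C_\alpha}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M_{n,\alpha}}
\newcommand{\RR}{\mathcal R_{n,\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{TV}}
\newcommand{\Pb}{\bar P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Geometrizing locally private estimation at all privacy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
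We consider estimation of a linear functional over a convex model from $n$ iid observations that are accessible only under $\alpha$-local differential privacy. \citet{RS} showed that, for fixed $\alpha$, the minimax rate is governed by the total variation modulus of continuity, and they left the dependence on large $\alpha$ open. We prove that for all $n$ and all $\alpha$ the minimax risk equals $l(\omega_\alpha(n^{-1/2}))$ up to constants depending only on the loss $l$. Here $\omega_\alpha$ is the modulus with respect to an explicit Huber-type distance. The lower bound covers fully interactive protocols, and the upper bound is attained by a non-interactive sample mean. Neither of the two scalings in $\alpha$ proposed earlier is correct in general: the effective sample size can be $ne^{\varrho\alpha}$ for any $\varrho\in(0,1)$. When $e^\alpha=o(n)$ we also obtain an exact constant. We determine the minimax length of equal-tailed confidence intervals up to a factor $1+o(1)$, uniformly over all convex dominated models, and find that interaction does not improve it. For density estimation at a point the constant is given in closed form.
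\end{abstract}

\section{Introduction}

Under local differential privacy, every individual randomizes their own record before anybody else sees it \citep{Warner,Dwork}. A parameter $\alpha>0$ limits how much the released data may reveal. The statistical theory that began with \citet{DJW} is largely concerned with bounded $\alpha$. Large values matter as well, for instance when the released messages are subsequently shuffled \citep{FMT}. One then wants to know how much accuracy is bought by raising $\alpha$, and at which point privacy ceases to cost anything.

To be specific, let $X_1,\dots,X_n$ be iid from $P\in\PP$, let $\theta:\PP\to\R$ be the functional of interest, and let $\M(\PP,\theta)$ be the minimax risk under a loss $l$, optimized over estimators and $\alpha$-private mechanisms. Write $\omega_{TV}$ and $\omega_H$ for the moduli of continuity of $\theta$ with respect to total variation and Hellinger distance. Without privacy, the rate is $l(\omega_H(n^{-1/2}))$ under regularity conditions \citep{DL}. For convex dominated $\PP$, bounded linear $\theta$ and sequentially interactive mechanisms, \citet{RS} proved that
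\begin{equation}\label{eq:RS}
\M(\PP,\theta)\;\asymp\; l\big(\omega_{TV}(n^{-1/2})\big)\qquad\text{for fixed }\alpha .
\end{equation}
Their upper and lower bounds drift apart as $\alpha$ grows. In their Section~4.2 they record two candidates for the correct scaling,
\begin{equation}\label{eq:conj}
\omega_{TV}\Big(\frac1{\sqrt n(e^\alpha-1)}\Big)\vee\omega_{TV}\Big(\frac1{\sqrt{ne^{\xi\alpha}}}\Big)\vee\omega_H\Big(\frac1{\sqrt n}\Big),\qquad \xi\in\{2/3,\,1\}.
\end{equation}
The first was conjectured by a referee, and the second is a lower bound they prove for non-interactive channels with identical marginals. They ask whether either is right, or whether many more regimes exist.

Our first result settles this question. Put $\tau=2\sinh(\alpha/2)$. Up to a factor $2$ in the constraint, we define $\omega_\alpha(\eps)$ as the largest value of $|\theta(P_1)-\theta(P_0)|$ over pairs in $\PP$ whose densities satisfy
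\begin{equation}\label{eq:min}
\int\min\Big\{(\sqrt{p_1}-\sqrt{p_0})^2,\ \tau\eps\,|p_1-p_0|\Big\}\,d\mu\;\le\;\eps^2 .
\end{equation}
Under the assumptions of \eqref{eq:RS}, Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:main}
\M(\PP,\theta)\;\asymp\; l\big(\omega_\alpha(n^{-1/2})\big)\qquad\text{for all $n\ge1$ and all $\alpha>0$},
\end{equation}
with constants that depend on the loss only. This remains true if the mechanism may return to each individual arbitrarily often. Taking the minimum in \eqref{eq:min} outside the integral would essentially give \eqref{eq:conj} with $\xi=1$. The difference is real: for every $\varrho\in(0,1)$ we exhibit a fixed model whose rate is $\omega_{TV}((ne^{\varrho\alpha})^{-1/2})$ throughout $1\le\alpha\le\log n$.

Our second result replaces $\asymp$ by asymptotic equality. Let $\RR(\delta)$ be the smallest half-length of a private fixed-length confidence interval that errs with probability at most $\delta$ on either side, and let $z_\delta$ be the upper $\delta$-quantile of the standard normal law. Theorem~\ref{thm:exact} states that
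\begin{equation}\label{eq:exact}
\RR(\delta)\;=\;(1+o(1))\,\tfrac12\,\omega_\alpha^*\big(z_\delta/\sqrt n\big)\qquad\text{as } e^\alpha/n\to0,
\end{equation}
where $\omega_\alpha^*$ is the modulus with respect to the largest Fisher information that one private answer can carry. The $o(1)$ is uniform over models and functionals, and no regularity of the modulus is assumed. A non-interactive affine estimator attains \eqref{eq:exact}. For quadratic loss we do not get the exact constant, but we determine the risk within a factor $7.1$ for all $n$ and $\alpha$, and within a factor of about $2.23$ when $e^\alpha=o(n)$.

The closest work on large $\alpha$ concerns tests between two simple hypotheses. \citet{PAJL} found the sample complexity for distributions on two points, and showed by examples on three points that total variation and Hellinger distance do not determine it in general. They also determined it, up to logarithms, for the worst pair with given values of these two distances. On finite alphabets, optimal channels solve a linear program \citep{KOV} and can be found by dynamic programming \citep{GNCI}. To our knowledge, a formula valid for every pair and every $\alpha$ is new even for testing (see Remark~\ref{rem:test}). The constant $\tau^2$ appears in the contraction inequalities of \citet{AZ}. Clipped likelihood ratios play a comparable role in the central model of privacy \citep{CKMSU}.

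That interaction gains at most a constant factor in such tests is due to \citet{JMNR} for full interaction and bounded $\alpha$, and to \citet{KPJ} for sequential interaction. \citet{DRog} treat mean estimation under full interaction at all privacy levels. \citet{DRuan} develop local versions of \eqref{eq:RS}, again up to constants. Exact constants are known for regular parametric models under sequential interaction \citep{Steinberger}. Our use of convex duality follows \citet{JN} and \citet{PW}, who work with a given observation scheme, whereas here the channel is optimized as well. The Gaussian prototype of \eqref{eq:exact} is in \citet{Donoho}.

Section~\ref{sec:prelim} introduces the channels and the two moduli. Lower bounds are given in Section~\ref{sec:lower}, and Section~\ref{sec:attain} shows that they are attained. Section~\ref{sec:construct} explains how to choose a mechanism in a concrete problem, and Section~\ref{sec:ex} contains examples. Proofs not given in the text are in the appendices.

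\section{Preliminaries and notation}\label{sec:prelim}

Let $\PP$ be a non-empty set of probability measures on a measurable space $\X$. We write $Pf=\int f\,dP$, also for signed measures. Throughout, $\alpha\in(0,\infty)$ and
\[
K=e^\alpha,\qquad \tau=2\sinh(\alpha/2)=(K-1)/\sqrt K .
\]
We use $\dtv(P_0,P_1)=\frac12\int|p_1-p_0|$ and $d_H^2(P_0,P_1)=\int(\sqrt{p_1}-\sqrt{p_0})^2$.

\subsection{Fully interactive private minimax risk}\label{sec:channels}

Let $\C$ be the convex cone of measurable $g:\X\to[0,\infty)$ with $g(x)\le Kg(x')$ for all $x,x'$. Let $\mathcal Q_\alpha$ be the set of Markov kernels from $\X^n$ to an arbitrary measurable space $\mathcal Z$ that have the form
\begin{equation}\label{eq:product}
Q(dz\,|\,x_1,\dots,x_n)=\prod_{i=1}^n g_i(z,x_i)\,\nu(dz),\qquad g_i(z,\cdot)\in\C ,
\end{equation}
with $\nu$ $\sigma$-finite and $g_i$ jointly measurable. Each factor may depend on the whole transcript $z$.

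This class contains the fully interactive protocols. In such a protocol, the sender of each message is determined by the earlier messages, and the conditional density of the message depends on the data only through the sender's datum. Multiplying these densities and grouping them by sender gives the product in \eqref{eq:product}, a standard fact \citep[cf.][]{BGMNW,JMNR}. The condition $g_i(z,\cdot)\in\C$ says that the transcript density changes by a factor of at most $e^\alpha$ when one datum is changed. Public randomness is a message that does not depend on the data. In particular, $\mathcal Q_\alpha$ contains all sequentially interactive channels of \citet{RS}; see Appendix~\ref{app:seq}.

A \emph{finite channel} is a finite family $(q_j)$ in $\C$ with $\sum_jq_j=1$, where $q_j(x)$ is the probability of answer $j$ given $x$. All our upper bounds apply one finite channel independently to each $X_i$. Our results therefore hold for every class of mechanisms between these and $\mathcal Q_\alpha$.

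For a non-decreasing loss $l:\R_+\to\R_+$, set
\[
\M(\PP,\theta)=\inf_{Q\in\mathcal Q_\alpha}\inf_{\hat\theta}\sup_{P\in\PP}\E_{QP^{\otimes n}}\,l\big(|\hat\theta-\theta(P)|\big).
\]
For $\delta\in(0,1/2)$, let $\RR(\delta)$ be the infimum of all $r\ge0$ for which some $Q\in\mathcal Q_\alpha$ and some $\hat\theta$ satisfy
\begin{equation}\label{eq:tails}
QP^{\otimes n}\big(\hat\theta>\theta(P)+r\big)\le\delta,\qquad QP^{\otimes n}\big(\hat\theta<\theta(P)-r\big)\le\delta\qquad\forall P\in\PP .
\end{equation}

\subsection{Private information and the Huber distance}

Given probability measures $P_0,P_1$, we always write
\[
\Pb=\frac{P_0+P_1}2,\qquad \sigma=\frac{P_1-P_0}2,\qquad s=\frac{d\sigma}{d\Pb}\in[-1,1],\qquad P^t=\Pb+t\sigma\quad(|t|\le1).
\]
Then $\Pb|s|=\dtv$ and $\frac12d_H^2\le\Pb s^2\le d_H^2$. For $g\in\C$ let $F(g)=(\sigma g)^2/\Pb g$, with $F(0)=0$, and note that $F(g)\le\Pb g$. The \emph{private information} of the pair is
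\[
I_\alpha(P_0,P_1)=\sup\Big\{\sum\nolimits_jF(q_j):(q_j)\text{ a finite channel}\Big\}\le1 .
\]
It is the largest Fisher information about $t$, at $t=0$, in one privatized observation from $P^t$.

To evaluate it we use Huber's function
\begin{equation}\label{eq:huber}
h_c(y)=\max_{|u|\le c}\,(2uy-u^2)=\begin{cases}y^2,&|y|\le c,\\2c|y|-c^2,&|y|>c,\end{cases}
\end{equation}
and define the \emph{Huber distance}
\[
d_\alpha(P_0,P_1)=\inf\{\eps>0:\Pb h_{\tau\eps}(s)\le\eps^2\}.
\]
We shall not need a triangle inequality for $d_\alpha$. Since $h_{\tau\eps}(s)=\eps^2h_\tau(s/\eps)$, we have $d_\alpha\le\eps$ if and only if $\Pb h_{\tau\eps}(s)\le\eps^2$, with equality at $\eps=d_\alpha$ when $P_0\ne P_1$. Also
\begin{equation}\label{eq:hbounds}
y^2\wedge c|y|\;\le\; h_c(y)\;\le\; y^2\wedge2c|y| ,
\end{equation}
so $\Pb h_{\tau\eps}(s)$ lies between one half of the integral in \eqref{eq:min} and that integral.

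\begin{proposition}\label{prop:dist}
For all $P_0,P_1$ and all $\alpha>0$ the following hold.
\begin{enumerate}[(i)]
\item If $s=\ell+u$ with $\ell\in L_2(\Pb)$, then $\sqrt{I_\alpha}\le\sqrt{\Var_{\Pb}\ell}+\tau\Pb|u|$.
\item $\frac18d_\alpha\le\sqrt{I_\alpha}\le d_\alpha$.
\item $(\tau\wedge1)\,\dtv\le d_\alpha\le(2\tau\dtv)\wedge d_H$.
\item $|\sigma g|\le\sqrt{(K+1)I_\alpha}\;\Pb g$ for every $g\in\C$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:dist}. The two moduli of continuity are
\begin{align*}
\omega_\alpha(\eps)&=\sup\{|\theta(P_1)-\theta(P_0)|:d_\alpha(P_0,P_1)\le\eps,\ P_0,P_1\in\PP\},\\
\omega^*_\alpha(\eps)&=\sup\{|\theta(P_1)-\theta(P_0)|:I_\alpha(P_0,P_1)\le\eps^2,\ P_0,P_1\in\PP\}.
\end{align*}
By (iii),
\begin{equation}\label{eq:sandwich}
\omega_{TV}\Big(\frac\eps{2\tau}\Big)\vee\omega_H(\eps)\;\le\;\omega_\alpha(\eps)\;\le\;\omega_{TV}\Big(\frac\eps{\tau\wedge1}\Big).
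\end{equation}

For the upper bounds we work under the conditions of \citet{RS}.
\begin{enumerate}[A)]
\item $\PP$ is convex and dominated by a $\sigma$-finite measure $\mu$. The functional $\theta$ is bounded and linear, that is, it preserves convex combinations.
\item The loss is non-decreasing, $l(0)=0$, and $l(3t/2)\le a\,l(t)$ for some $a>1$ and all $t\ge0$.
\end{enumerate}
Passing from $(P_0,P_1)$ to $(P^{-t},P^t)$, $0\le t\le 1$, multiplies both $d_\alpha$ and $\sqrt{I_\alpha}$ by $t$. Under A it does the same to $\theta(P_1)-\theta(P_0)$. Hence, under A and for $\lambda\ge1$,
\begin{equation}\label{eq:scale}
\omega_\alpha(\lambda\eps)\le\lambda\omega_\alpha(\eps),\qquad\omega^*_\alpha(\lambda\eps)\le\lambda\omega^*_\alpha(\eps),\qquad\omega_\alpha\le\omega_\alpha^*\le8\omega_\alpha ,
\end{equation}
where the last relation uses (ii).

\section{General lower bounds for fully interactive channels}\label{sec:lower}

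Nothing in this section requires Condition A, and all proofs are in Appendix~\ref{app:lower}. Fix $P_0,P_1$ and $Q\in\mathcal Q_\alpha$. Let $\E$ denote expectation under $Q\Pb^{\otimes n}$, and put
\[
S_i(z)=\frac{\sigma g_i(z,\cdot)}{\Pb g_i(z,\cdot)}\in[-1,1],\qquad L_t=\prod_{i=1}^n(1+tS_i),\quad t\in\mathbb C ,
\]
with $0/0=0$. By Fubini's theorem, for $t\in[-1,1]$, $L_t$ is the likelihood ratio of $Q(P^t)^{\otimes n}$ with respect to $Q\Pb^{\otimes n}$. Under full interaction the $S_i$ need not be independent, and they do not come with a natural ordering as martingale differences. Nevertheless, information tensorizes without any loss in the constant.

\begin{proposition}\label{prop:tensor}
For all $t\in\mathbb C$, we have $\E L_t=1$ and $\E|L_t|^2\le\big(1+|t|^2I_\alpha(P_0,P_1)\big)^n$.
\end{proposition}

For real $t$ the bound is approached by non-interactive channels. Real $t$ gives the following finite sample result.

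\begin{theorem}\label{thm:lower}
For any $\PP$, $\theta$, $n$, $\alpha$ and non-decreasing loss $l$,
\[
\M(\PP,\theta)\ge\tfrac15\,l(r)\qquad\text{whenever}\quad0\le r<\tfrac12\,\omega_\alpha^*\Big(\frac1{2\sqrt n}\Big).
\]
\end{theorem}

Imaginary $t$ shows that no protocol is asymptotically more informative about the pair than one observation from $\mathcal N(\pm z,1)$, where $z^2$ bounds $nI_\alpha$. Below, $N$ is a standard normal variable.

\begin{proposition}\label{prop:gauss}
Fix $z>0$. Consider a sequence of problems in which $n$, $\alpha$, $\X$, $P_0$, $P_1$ and $Q\in\mathcal Q_\alpha$ may all vary, such that $e^\alpha/n\to0$ and $nI_\alpha(P_0,P_1)\le z^2$. Then, for every continuous concave $\psi:\R_+^2\to\R_+$,
\[
\liminf\,\E\,\psi(L_{-1},L_1)\;\ge\;\E\,\psi\big(e^{-zN-z^2/2},\,e^{zN-z^2/2}\big).
\]
\end{proposition}

No Lindeberg condition is imposed. Privacy supplies one, through Proposition~\ref{prop:dist}(iv).

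\section{Attainability of the lower bounds}\label{sec:attain}

Two ingredients are needed: a channel whose noise keeps decreasing as $\alpha$ grows, and a duality argument that selects the function to be transmitted. Proofs omitted here are in Appendix~\ref{app:attain}.

\subsection{A dyadic channel}

Let $B>0$ and let $f:\X\to[-B,B]$ be measurable. Set
\[
J=\lfloor\alpha/\log4\rfloor,\qquad\mathcal Y=\{\pm B2^{-j}:0\le j\le J\},\qquad m=2J+2,\qquad\gamma=\frac{K-1+m}{K-1}.
\]
Let $y(x)$ be the smallest positive element of $\mathcal Y$ that is at least $|f(x)|$. Given $x$, let $Y=\pm y(x)$ with probabilities $\frac12(1\pm f(x)/y(x))$. The \emph{dyadic channel} releases $Z=\gamma y$, $y\in\mathcal Y$, with probability
\begin{equation}\label{eq:dyadic}
q_y(x)=\frac{1+(K-1)\Pr(Y=y\,|\,x)}{K-1+m}.
\end{equation}
The numerator lies in $[1,K]$, so this is a finite channel. For $\alpha<\log4$ it is the binary channel of \citet{RS}. Binning followed by randomized response is familiar from private testing \citep{PAJL,GNCI}. What we need is an unbiased version with the following second moment.

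\begin{lemma}\label{lem:dyadic}
For all $x\in\X$,
\[
\E[Z|x]=f(x),\qquad\E[Z^2|x]\le10f(x)^2+\frac{16B^2}{\tau^2},\qquad|Z|\le\frac{5B}{2(\tau\wedge1)}.
\]
\end{lemma}

\subsection{A duality lemma}

Think of a pair $(\ell,v)$ as the first two conditional moments of an answer given the datum. Let $\T\subseteq L_\infty(\mu)^2$ be convex and weak$^*$-compact, with $(0,0)\in\T$ and $v\ge0$ for all $(\ell,v)\in\T$. Put
\[
D_\T(P_0,P_1)=\max_{(\ell,v)\in\T}\,(2\sigma\ell-\Pb v).
\]
This function is non-negative and jointly convex, and it vanishes when $P_0=P_1$.

\begin{lemma}\label{lem:dual}
Assume A, let $\eps>0$, and let $W=\sup\{\theta(P_1)-\theta(P_0):D_\T(P_0,P_1)\le\eps^2,\ P_0,P_1\in\PP\}$. There are $\kappa\ge0$, $b\in\R$ and $(\ell,v)\in\T$ such that
\begin{equation}\label{eq:dual}
|b+\kappa P\ell-\theta(P)|+\frac\kappa2\,(Pv+\eps^2)\;\le\;\frac W2\qquad\forall P\in\PP .
\end{equation}
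In particular, $\kappa\le W/\eps^2$ and $|b+\kappa P\ell-\theta(P)|+\eps\kappa\sqrt{Pv}\le W/2$.
\end{lemma}

\begin{proof}
The function $\varphi(u)=\sup\{\theta(P_1)-\theta(P_0):D_\T(P_0,P_1)\le u\}$ is finite, non-decreasing and concave on $[0,\infty)$. Let $\kappa\ge0$ be a supergradient at $\eps^2$. Then $\theta(P_1)-\theta(P_0)\le W+\kappa(D_\T(P_0,P_1)-\eps^2)$ for all pairs. In other words,
\[
\sup_{\PP^2}\,\min_{\T}\,G\le W-\kappa\eps^2,\qquad G=\theta(P_1)-\theta(P_0)-\kappa(P_1-P_0)\ell+\frac\kappa2(P_0+P_1)v .
\]
The minimax theorem of \citet{Fan} allows one to exchange a supremum over a convex set with a minimum over a compact convex set, if the function is concave in the first argument and convex and lower semicontinuous in the second. Here $G$ is affine in $(P_0,P_1)$, and affine and weak$^*$-continuous in $(\ell,v)$. So one $(\ell,v)\in\T$ gives $G\le W-\kappa\eps^2$ for all pairs.

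With $e(P)=\kappa P\ell-\theta(P)$ and $w(P)=\frac\kappa2(Pv+\eps^2)$, this reads $A_++A_-\le W$, where $A_\pm=\sup_{P}(w(P)\pm e(P))$. Now $b=(A_--A_+)/2$ yields \eqref{eq:dual}. The last claim follows from $Pv+\eps^2\ge2\eps\sqrt{Pv}$.
\end{proof}

We apply the lemma twice. The first choice of $\T$ comes from \eqref{eq:huber}. The second consists of the conditional moments of actual channels.

\begin{proposition}\label{prop:attain}
Assume A and let $\eps>0$.
\begin{enumerate}[(i)]
\item With $W=\omega_\alpha(\eps)$, there are a measurable $f$ and $b\in\R$ such that
\[
\|f\|_\infty\le\frac{W(\tau\eps\wedge1)}{\eps^2},\qquad|b+Pf-\theta(P)|+\eps\sqrt{Pf^2}\le\frac W2\quad\forall P\in\PP .
\]
\item For every $\lambda>1$ there are $\kappa\ge0$, $b\in\R$ and a finite channel with real output $Z$ such that $|Z|\le\lambda\eps\sqrt{K+1}$ and
\[
|b+\kappa\,\E_PZ-\theta(P)|+\frac\kappa2\big(\E_PZ^2+\eps^2\big)\le\frac\lambda2\,\omega_\alpha^*(\eps)\quad\forall P\in\PP .
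\]
\end{enumerate}
\end{proposition}

\subsection{The minimax risk at all privacy levels}

We can now state \eqref{eq:main} precisely. Write $\bar Z_n$ for the mean of the $n$ answers.

\begin{theorem}\label{thm:main}
Assume A and B. There is a constant $C(a)$, depending only on $a$, such that for all $n\ge1$ and all $\alpha>0$,
\[
\frac1{5a^4}\,l\big(\omega_\alpha(n^{-1/2})\big)\;\le\;\M(\PP,\theta)\;\le\;C(a)\,l\big(\omega_\alpha(n^{-1/2})\big).
\]
The upper bound is attained by an estimator $b+\bar Z_n$, based on a dyadic channel with at most $2+\alpha/\log2$ possible answers. For $l(t)=t^2$ we also have
\begin{equation}\label{eq:mse}
\frac{\omega_\alpha^*(n^{-1/2})^2}{4(1+\sqrt e)^2}\;\le\;\M(\PP,\theta)\;\le\;\frac{\omega_\alpha^*(n^{-1/2})^2}4 .
\end{equation}
\end{theorem}

For fixed $\alpha$, the theorem together with \eqref{eq:sandwich} and \eqref{eq:scale} recovers \eqref{eq:RS}. At the other end, if $\tau^2\ge n$, then $h_{\tau\eps}(s)=s^2$ at $\eps=n^{-1/2}$. Hence $\omega_H(n^{-1/2})\le\omega_\alpha(n^{-1/2})\le\omega_H(\sqrt{2/n})$, and the non-private rate is reached in every model.

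\begin{remark}\label{rem:test}\normalfont
The sample complexity of testing $P_0$ against $P_1$ is of order $d_\alpha^{-2}$, with universal constants, for all $\alpha$ and with or without interaction. Indeed, if $nd_\alpha^2\le1/4$, then \eqref{eq:tv} below shows that the two error probabilities add up to more than $2/5$. Conversely, the channel used in the proof of Proposition~\ref{prop:dist}(ii) has outputs at squared Hellinger distance at least $d_\alpha^2/64$. The likelihood ratio test then has total error at most $\exp(-nd_\alpha^2/128)$. Moreover, $d_\alpha^2=\Pb s^2$ as soon as $\tau^2\Pb s^2\ge1$. So privacy is free once $e^\alpha\gtrsim d_H^{-2}$, which removes a factor $\log(1/d_H^2)$ from the threshold of \citet{PAJL}.
\end{remark}

\subsection{Exact optimality of affine estimators}

The next theorem is the precise form of \eqref{eq:exact}.

\begin{theorem}\label{thm:exact}
For every $\delta\in(0,1/2)$ and $\lambda>1$ there is $\rho=\rho(\delta,\lambda)>0$ with the following property. If $e^\alpha\le\rho n$ and $(\PP,\theta)$ satisfies A, then
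\[
\frac1{2\lambda}\,\omega_\alpha^*\Big(\frac{z_\delta}{\sqrt n}\Big)\;\le\;\RR(\delta)\;\le\;\frac\lambda2\,\omega_\alpha^*\Big(\frac{z_\delta}{\sqrt n}\Big).
\]
The upper bound is attained by an estimator $b+\kappa\bar Z_n$, based on one finite channel applied independently to each observation. Moreover, for $l(t)=t^2$,
\[
\M(\PP,\theta)\ge\frac{c_0}{4\lambda}\,\omega_\alpha^*(n^{-1/2})^2,\qquad c_0=e^{-1/2}\,\E\frac1{\cosh N}\approx0.45 .
\]
\end{theorem}

If one only asks for coverage $1-\delta$, without controlling the two tails separately, the optimal half-length lies between $\RR(\delta)$ and $\RR(\delta/2)$. By \eqref{eq:scale}, the affine procedure is then asymptotically within a factor $z_{\delta/2}/z_\delta$ of the best fully interactive one. This factor is below $1.2$ for $\delta=0.05$. It is the same factor as in the Gaussian theory of \citet{Donoho}.

\section{Constructing mechanisms for concrete problems}\label{sec:construct}

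The function $f$ in Proposition~\ref{prop:attain} comes from a minimax theorem. In applications one would rather start from a natural candidate, such as a kernel or a truncated moment function. For bounded measurable $f$ and $b\in\R$, put
\[
T_\eps(f,b)=\sup_{P\in\PP}|b+Pf-\theta(P)|+\eps\max\Big\{\sup_{P\in\PP}\sqrt{Pf^2},\ \frac{\|f\|_\infty}\tau\Big\}.
\]
This is the usual trade-off between bias and standard deviation, with one additional term for privacy.

\begin{proposition}\label{prop:construct}
For arbitrary $\PP$ and $\theta$, we have $\omega_\alpha(\eps)\le2T_\eps(f,b)$. The estimator $b+\bar Z_n$, based on the dyadic channel with $B=\|f\|_\infty$, has quadratic risk at most $26\,T_{1/\sqrt n}(f,b)^2$. Under A, $\inf_{f,b}T_\eps(f,b)\le\frac32\omega_\alpha(\eps)$.
\end{proposition}

\begin{proof}
Let $M$ be the maximum in the definition of $T_\eps$. We may assume $M>0$. If $d_\alpha(P_0,P_1)\le\eps$, apply \eqref{eq:huber} with $u=\pm\eps f/M$. This gives
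\[
2\eps|\sigma f|/M\le\eps^2\Pb f^2/M^2+\Pb h_{\tau\eps}(s)\le2\eps^2 .
\]
So $|P_1f-P_0f|\le2\eps M$, and the first claim follows. The second follows from Lemma~\ref{lem:dyadic} and the third from Proposition~\ref{prop:attain}(i).
\end{proof}

\section{Examples}\label{sec:ex}

We treat two models, summarized in Table~\ref{tab}. Both satisfy Condition A. The proofs are in Appendix~\ref{app:ex}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|c|c|c}
model&$\omega_H(\eps)$&$\omega_{TV}(\eps)$&$\omega_\alpha(n^{-1/2})$\\\hline\hline
density at a point&$\eps^{\frac{2\beta}{2\beta+1}}$&$\eps^{\frac\beta{\beta+1}}$&$(n\tau^2)^{-\frac\beta{2\beta+2}}\vee n^{-\frac\beta{2\beta+1}}$\quad$(n\tau^2\ge1)$\\\hline
multiscale model&$\eps$&$\eps^{\frac1{1+\varrho}}$&$(ne^{\varrho\alpha})^{-\frac1{2+2\varrho}}$\quad$(1\le\alpha\le\log n)$
\end{tabular}
\caption{Orders of the moduli, up to constants not depending on $\eps$, $n$ or $\alpha$. The first two entries for the density are taken from \citet[Section~6]{RS}.}
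\label{tab}
\end{table}

First, let $\beta\in(0,1]$ and $L>0$. Let $\PP$ consist of all Lebesgue densities on $\R$ with $|p(x)-p(y)|\le L|x-y|^\beta$, and let $\theta(p)=p(0)$. The rate in the table agrees with \eqref{eq:conj} for $\xi=1$, and it has an elbow at $e^\alpha\asymp n^{1/(2\beta+1)}$. Below the elbow, Theorem~\ref{thm:exact} becomes fully explicit.

\begin{proposition}\label{prop:density}
In this model, if $n\to\infty$, $n\tau^2\to\infty$ and $e^\alpha=o(n^{1/(2\beta+1)})$, then
\[
\RR(\delta)=(1+o(1))\,L^{\frac1{\beta+1}}\bigg(\frac{(\beta+1)\,z_\delta}{4\beta\sinh(\alpha/2)\sqrt n}\bigg)^{\frac\beta{\beta+1}}.
\]
\end{proposition}

In the second model, the hardest perturbations live on many scales at once. Fix $\varrho\in(0,1)$ and put $\zeta=(1+\varrho)/2$. On $\X=\mathbb N\times[-1,1]$, let $U_k$ be uniform on $\{k\}\times[-1,1]$, and set
\[
\delta_k=2^{-k},\qquad s_k(x)=\sgn(x)\min\{1,(\delta_k/|x|)^\zeta\},\qquad dP_k^\pm=(1\pm s_k)\,dU_k .
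\]
Let $\PP$ be the convex hull of the linearly independent measures $P_k^\pm$, $k\ge1$. Let $\theta$ be the linear functional with $\theta(P_k^\pm)=\pm\sqrt{\delta_k}$.

\begin{proposition}\label{prop:multi}
In this model $\omega_H(\eps)\asymp\eps$ and $\omega_{TV}(\eps)\asymp\eps^{1/(1+\varrho)}$ for $0<\eps\le1$, and
\[
\omega_\alpha(n^{-1/2})\asymp(ne^{\varrho\alpha})^{-1/(2+2\varrho)}\qquad\text{for }1\le\alpha\le\log n .
\]
All constants depend only on $\varrho$.
\end{proposition}

Take $e^\alpha=\sqrt n$. The true rate is $n^{-(2+\varrho)/(4+4\varrho)}$, whereas \eqref{eq:conj} is of order $n^{-(2+\xi)/(4+4\varrho)}\vee n^{-1/2}$. These differ by a power of $n$ unless $\xi=\varrho$. So the scaling with $\xi=1$ is too optimistic for every $\varrho$, the one with $\xi=2/3$ can err in either direction, and there is a continuum of regimes.

\appendix

\section{Proofs of the lower bounds}\label{app:lower}

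\subsection{Proof of Proposition~\ref{prop:tensor}}

The polynomial $t\mapsto\E L_t$ equals $1$ on $[-1,1]$, hence everywhere.

For the second claim, fix $k\in\mathbb N$. Partition $\X$ into cells $A_1,\dots,A_m$ of positive $\Pb$-measure, on each of which $s$ varies by at most $1/k$ up to a null set. Identify functions that are constant on cells with vectors in $\R^m$. Those belonging to $\C$ form a convex cone $C$, and the constant function $1$ is an interior point of $C$ because $K>1$. For $g\in C$ define
\[
\hat F(g)=\sup\Big\{\sum\nolimits_jF(g_j):g=\sum\nolimits_jg_j\text{ is a finite sum with all }g_j\in C\Big\}.
\]
Then $F\le\hat F\le\Pb$ on $C$, and $\hat F(1)\le I_\alpha$. The function $\hat F$ is positively homogeneous and superadditive, hence concave. So there is a linear $\Lambda$ on $\R^m$ with $\hat F(g)\le\hat F(1)+\Lambda(g-1)$ on $C$. Taking $g=0$ and $g=2$ shows that $\Lambda(1)=\hat F(1)$. Therefore
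\[
F\le\Lambda\ \text{ on }C,\qquad\Lambda(1)\le I_\alpha .
\]
(This $\Lambda$ is a dual solution to a linear program of the kind studied by \citealp{KOV}.)

Let $\bar g_i(z)\in C$ be the vector of conditional $\Pb$-means of $g_i(z,\cdot)$ on the cells. Integrate the identity $Q(\mathcal Z|x)=1$ against $\bigotimes_i\Pb(\cdot|A_{a_i})$. This gives $\int\prod_i\bar g_i(z)_{a_i}\,\nu(dz)=1$ for all $a_1,\dots,a_n$. By multilinearity,
\begin{equation}\label{eq:multi}
\int\prod_{i=1}^n\Gamma(\bar g_i(z))\,\nu(dz)=\Gamma(1)^n\qquad\text{for every linear }\Gamma:\R^m\to\R .
\end{equation}
Put $S_i^{(k)}=\sigma\bar g_i/\Pb\bar g_i$ and $\Gamma=\Pb+2\operatorname{Re}(t)\,\sigma+|t|^2\Lambda$. Then $\Gamma(1)\le1+|t|^2I_\alpha$, and
\[
0\le\Pb\bar g_i\cdot|1+tS_i^{(k)}|^2=\Pb\bar g_i+2\operatorname{Re}(t)\,\sigma\bar g_i+|t|^2F(\bar g_i)\le\Gamma(\bar g_i).
\]
The $\nu$-density of $Q\Pb^{\otimes n}$ is $\prod_i\Pb g_i=\prod_i\Pb\bar g_i$. Hence \eqref{eq:multi} yields
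\[
\E\prod_i|1+tS_i^{(k)}|^2\le(1+|t|^2I_\alpha)^n .
\]
Finally, $\sigma\bar g_i=\Pb(\bar sg_i)$, where $\bar s$ is the conditional mean of $s$ on the cells. So $|S_i^{(k)}-S_i|\le1/k$, and we let $k\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Choose $P_0,P_1\in\PP$ with $I_\alpha\le1/(4n)$ and $|\theta(P_1)-\theta(P_0)|>2r$. By Proposition~\ref{prop:tensor}, for any $Q\in\mathcal Q_\alpha$,
\begin{equation}\label{eq:tv}
\dtv(QP_0^{\otimes n},QP_1^{\otimes n})\le\tfrac12\big(\E|L_1-1|+\E|L_{-1}-1|\big)\le\sqrt{e^{1/4}-1}<\tfrac35 .
\end{equation}
The events $\{|\hat\theta-\theta(P_j)|\le r\}$, $j=0,1$, are disjoint. So for some $j$, the error exceeds $r$ with probability at least $1/5$ under $QP_j^{\otimes n}$.\qed

\subsection{Proof of Proposition~\ref{prop:gauss}}

We add independent Gaussian information until the total is $z^2$, and then use the product device of \citet{McLeish}. By Proposition~\ref{prop:dist}(iv), $|S_i|\le\eta:=z\sqrt{(K+1)/n}\to0$. Put $U=\sum_iS_i$ and $V=\sum_iS_i^2$. For complex $t$ with $|t|\eta\le1/2$, Taylor expansion of the logarithm gives
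\begin{equation}\label{eq:expand}
L_t=\exp(tU-t^2V/2+R_t),\qquad|R_t|\le|t|^3\eta V .
\end{equation}
For real $u$, Proposition~\ref{prop:tensor} and $\log(1+x)\ge x/(1+x)$ yield
\begin{equation}\label{eq:V}
\E\exp\Big(\frac{u^2V}{1+u^2\eta^2}\Big)\le\E\prod_j(1+u^2S_j^2)=\E|L_{\mathrm iu}|^2\le e^{u^2z^2}.
\end{equation}
By Markov's inequality, $\limsup\Pr(V>z^2+x)\le e^{-u^2x}$ for all $x>0$ and all $u$. Hence $V\vee z^2\to z^2$, and $R_t\to0$ for each fixed $t$, both in probability.

Let $N$ be independent of the transcript $Z$. Put $H=\sqrt{(z^2-V)_+}$ and $U'=U+HN$. By \eqref{eq:expand},
\[
\E[e^{\mathrm iuU'}\,|\,Z]=e^{\mathrm iuU-u^2H^2/2}=L_{\mathrm iu}\exp\big(-u^2(V\vee z^2)/2-R_{\mathrm iu}\big).
\]
The last factor has modulus at most $1$ when $|u|\eta\le1/2$, and it tends to $e^{-u^2z^2/2}$ in probability, hence in $L_2$. The factor $L_{\mathrm iu}$ has mean $1$ and is bounded in $L_2$ by \eqref{eq:V}. Therefore $\E e^{\mathrm iuU'}\to e^{-u^2z^2/2}$, so $U'$ converges in law to $\mathcal N(0,z^2)$.

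For $t=\pm1$ define
\[
L_t'=L_t\,e^{tHN-H^2/2}=\exp\big(tU'-(V\vee z^2)/2+R_t\big).
\]
Since $\E[L_t'|Z]=L_t$, Jensen's inequality gives $\E\psi(L_{-1},L_1)\ge\E\psi(L_{-1}',L_1')$. The pair $(L'_{-1},L'_1)$ converges in law to $(e^{-zN-z^2/2},e^{zN-z^2/2})$. As $\psi$ is continuous and non-negative, Fatou's lemma completes the proof.\qed

\section{Proofs of the attainability results}\label{app:attain}

\subsection{Proof of Lemma~\ref{lem:dyadic}}

Since $\mathcal Y$ is symmetric and $\E[Y|x]=f(x)$, \eqref{eq:dyadic} gives
\[
\E[Z|x]=f(x),\qquad\E[Z^2|x]=\gamma\Big(y(x)^2+\frac1{K-1}\sum_{y\in\mathcal Y}y^2\Big).
\]
If $K<4$, then $J=0$ and $|Z|=\gamma B$, where $\gamma\tau=(K+1)/\sqrt K\le5/2$. Both remaining claims follow.

If $K\ge4$, then $\gamma\le1+(2J+2)/(4^J-1)\le7/3$, which gives the bound on $|Z|$. Moreover, $y(x)^2\le4f(x)^2\vee4B^2/K$, $\sum_yy^2\le8B^2/3$ and $\tau^2\le K-1$. So
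\[
\E[Z^2|x]\le\tfrac73\big(4f(x)^2+\tfrac{20}3B^2/\tau^2\big)\le10f(x)^2+16B^2/\tau^2 .
\]
\qed

\subsection{Proof of Proposition~\ref{prop:attain}}

(i) Let $c=\tau\eps\wedge1$ and $\T=\{(\ell,v):\ell^2\le v\le c^2\ \mu\text{-a.e.}\}$. The constraint $\ell^2\le v$ is equivalent to $v\ge2r\ell-r^2$ for all rational $r$. So $\T$ is convex, bounded and weak$^*$-closed, hence weak$^*$-compact. By \eqref{eq:huber} and $|s|\le1$, we have $D_\T=\Pb h_c(s)=\Pb h_{\tau\eps}(s)$. Thus the number $W$ in Lemma~\ref{lem:dual} is $\omega_\alpha(\eps)$. Take $f=\kappa\ell$, for a version of $\ell$ bounded by $c$ everywhere.

(ii) Let $B=\lambda\eps\sqrt{K+1}$. Choose a finite set $\mathcal G\subset[-B,B]$ containing $0$, such that every point of $[-B,B]$ is within $\eps\sqrt{\lambda^2-1}$ of $\mathcal G$. Consider the families $(q_z)_{z\in\mathcal G}$ in $L_\infty(\mu)$ with
\[
q_z\ge0,\qquad\sum_zq_z=1,\qquad Rq_z\le K\,R'q_z\ \text{ for all probability measures }R,R'\ll\mu .
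\]
They form a convex weak$^*$-compact set. The last condition says that $\operatorname{ess\,sup}q_z\le K\operatorname{ess\,inf}q_z$. So all constraints hold pointwise off a null set. Redefining the family on that set to equal its value at one point outside gives a finite channel. Let $\T$ be the image of this set under $(q_z)\mapsto(\sum_zzq_z,\sum_zz^2q_z)$. It satisfies the assumptions of Lemma~\ref{lem:dual}. We claim that
\begin{equation}\label{eq:claim}
I_\alpha(P_0,P_1)>\lambda^2\eps^2\quad\Longrightarrow\quad D_\T(P_0,P_1)>\eps^2 .
\end{equation}
Given \eqref{eq:claim}, we have $W\le\omega_\alpha^*(\lambda\eps)\le\lambda\omega^*_\alpha(\eps)$, and \eqref{eq:dual} is the assertion.

To prove \eqref{eq:claim}, let $t=\lambda\eps/\sqrt{I_\alpha}<1$ and let $(q_j)$ be any finite channel with non-zero members. By Proposition~\ref{prop:dist}(iv), $y_j=t\,\sigma q_j/\Pb q_j$ lies in $[-B,B]$. Replace answer $j$ by a point $z_j\in\mathcal G$ nearest to $y_j$. Merging answers preserves privacy, so
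\[
D_\T(P^{-t},P^t)\ge\sum_j\Pb q_j\,(2z_jy_j-z_j^2)=\sum_j\Pb q_j\big(y_j^2-(y_j-z_j)^2\big)\ge t^2\sum_jF(q_j)-(\lambda^2-1)\eps^2 .
\]
Taking the supremum over $(q_j)$ gives $D_\T(P^{-t},P^t)\ge\eps^2$. Since $(P^{-t},P^t)=t(P_0,P_1)+(1-t)(\Pb,\Pb)$, convexity yields $D_\T(P_0,P_1)\ge\eps^2/t>\eps^2$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Put $\eps=n^{-1/2}$ and $W=\omega_\alpha(\eps)$. If $W=0$, then $\theta$ is constant by Proposition~\ref{prop:attain}(i), and there is nothing to prove. So let $W>0$.

By \eqref{eq:scale}, $W/5<\frac12\omega_\alpha^*(\eps/2)$. Theorem~\ref{thm:lower} gives $\M\ge\frac15l(W/5)$. Since $(3/2)^4\ge5$, this is at least $l(W)/(5a^4)$.

For the upper bound, take $f$ and $b$ from Proposition~\ref{prop:attain}(i), and use the dyadic channel with $B=nW(\tau\eps\wedge1)$. The bias of $\hat\theta=b+\bar Z_n$ is at most $W/2$. We have $Pf^2\le nW^2/4$, $B^2/\tau^2\le nW^2$ and $B\le nW(\tau\wedge1)$. So Lemma~\ref{lem:dyadic} gives $\E_PZ^2\le19nW^2$ and $|Z-\E_PZ|\le5nW$. By Bernstein's inequality,
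\[
\Pr\big(|\hat\theta-\theta(P)|>(x+\tfrac12)W\big)\le2\exp\Big(-\frac{x^2}{38+10x/3}\Big),\qquad x>0 .
\]
Condition B implies $l(xW)\le a(1\vee x)^p\,l(W)$, with $p=\log a/\log(3/2)$. Integrating the tail bound proves the upper bound.

It remains to prove \eqref{eq:mse}. By Proposition~\ref{prop:attain}(ii), the absolute bias and the standard deviation of $b+\kappa\bar Z_n$ add up to at most $\frac\lambda2\omega_\alpha^*(\eps)$. Letting $\lambda\downarrow1$ gives the upper bound. For the lower bound we use a standard change of measure \citep[cf.][]{PW}. Let $I_\alpha(P_0,P_1)\le1/n$, and let $\hat\theta$ have maximal quadratic risk $R<\infty$. Since $\Pb\in\PP$ and $\E L_1^2\le e$,
\[
\tfrac12|\theta(P_1)-\theta(P_0)|=|\theta(P_1)-\theta(\Pb)|\le\big|\E L_1(\hat\theta-\theta(P_1))\big|+\big|\E L_1(\hat\theta-\theta(\Pb))\big|\le\sqrt R+\sqrt{eR}.
\]
Taking the supremum over such pairs finishes the proof.\qed

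\subsection{Proof of Theorem~\ref{thm:exact}}

Let $\Phi$ be the standard normal distribution function.

\emph{Lower bounds.} Put $z=z_\delta/\lambda$. For $\psi(u,v)=u\wedge v$, the right-hand side in Proposition~\ref{prop:gauss} is $2\Phi(-z)>2\delta$. That proposition holds along arbitrary sequences. So there is $\rho>0$ such that $\E(L_{-1}\wedge L_1)>2\delta$ for all pairs and all channels with $K\le\rho n$ and $nI_\alpha\le z^2$.

Suppose that \eqref{eq:tails} holds and that such a pair in $\PP$ has $\theta(P_1)-\theta(P_0)>2r$. Then the test that rejects $P_0$ when $\hat\theta>\theta(P_0)+r$ has total error at most $2\delta$. This is impossible, because every test has total error at least $\E(L_{-1}\wedge L_1)$. Therefore $2r\ge\omega_\alpha^*(z/\sqrt n)\ge\omega_\alpha^*(z_\delta/\sqrt n)/\lambda$.

For quadratic loss, the Bayes risk of the uniform prior on $\{P_0,P_1\}$ equals
\[
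\tfrac14\big(\theta(P_1)-\theta(P_0)\big)^2\,\E\psi(L_{-1},L_1),\qquad\psi(u,v)=\frac{2uv}{u+v}.
\]
This $\psi$ is continuous and concave. With $z=1$, the right-hand side in Proposition~\ref{prop:gauss} is $c_0$. So, after decreasing $\rho$, we have $\E\psi(L_{-1},L_1)\ge c_0/\lambda$ whenever $nI_\alpha\le1$. This gives the last assertion.

\emph{Upper bound.} Put $\lambda_1=\sqrt\lambda$ and $\eps=\lambda_1z_\delta/\sqrt n$. Apply Proposition~\ref{prop:attain}(ii) with $\lambda_1$ in place of $\lambda$. Set $\hat\theta=b+\kappa\bar Z_n$ and
\[
r=\frac{\lambda_1}2\,\omega_\alpha^*(\eps)\le\frac\lambda2\,\omega_\alpha^*(z_\delta/\sqrt n).
\]
If $\kappa=0$, then $|\hat\theta-\theta(P)|\le r$ always. Otherwise fix $P$ and write $\Var_PZ=u\eps^2$. The two events in \eqref{eq:tails} are contained in
\[
\big\{\pm(\bar Z_n-\E_PZ)>(1+u)\eps^2/2\big\},
\]
respectively. If $u\le u_0:=\delta z_\delta^2/4$, Chebyshev's inequality bounds both probabilities by $4u/(n\eps^2)\le\delta$.

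If $u>u_0$, note that the threshold equals $\sqrt n\,\eps(1+u)/(2\sqrt u)\ge\lambda_1z_\delta$ standard deviations of $\bar Z_n$. Also $|Z-\E_PZ|\le2\lambda_1\eps\sqrt{K+1}$. By the Berry--Esseen theorem, with its universal constant $C_{BE}$, both probabilities are at most
\[
\Phi(-\lambda_1z_\delta)+2C_{BE}\lambda_1\sqrt{\frac{K+1}{nu_0}} .
\]
This is at most $\delta$ once $K/n$ is below a constant depending only on $\delta$ and $\lambda$.\qed

\section{Proofs for the examples}\label{app:ex}

\subsection{The density at a point}

Put
\[
m(r)=\int(r-L|x|^\beta)_+\,dx=\frac{2\beta}{\beta+1}\,r^{1+1/\beta}L^{-1/\beta}.
\]
Every $p\in\PP$ satisfies $m(p(x))\le1$ at every $x$. So the densities are bounded by a constant $M=M(\beta,L)$.

For the rate in Table~\ref{tab}, the lower bound follows from \eqref{eq:sandwich} and the known orders of $\omega_{TV}$ and $\omega_H$. For the upper bound, apply Proposition~\ref{prop:construct} to $f=(2h)^{-1}1_{[-h,h]}$ and $b=0$. Then $T_\eps\lesssim h^\beta+\eps(h^{-1/2}\vee(\tau h)^{-1})$, and we take $h=(n\tau^2)^{-1/(2\beta+2)}\vee n^{-1/(2\beta+1)}$.

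\begin{proof}[Proof of Proposition~\ref{prop:density}]
Let $\eps=z_\delta/\sqrt n$, let $r$ solve $\tau m(r)=\eps$, and put $h=(r/L)^{1/\beta}$. The number $r$ is the expression claimed for $\RR(\delta)$. By Theorem~\ref{thm:exact}, it suffices to show that $\omega_\alpha^*(\eps)/(2r)\to1$. We have $h\asymp(n\tau^2)^{-1/(2\beta+2)}\to0$. Also $Kh\to0$, because $Kh\asymp(K^{2\beta+1}/n)^{1/(2\beta+2)}$ when $\alpha\ge1$.

Fix $\lambda>1$ and suppose that $p_1(0)-p_0(0)\ge2\lambda r$. For $A=[-h,h]$, the H\"older condition gives $\sigma(A)\ge\lambda m(r)$, and $\Pb(A)\le2Mh$. The finite channel $q_1=(1+(K-1)1_A)/(K+1)$, $q_2=1-q_1$ yields
\[
I_\alpha\ge\frac{(\sigma q_1)^2}{\Pb q_1\,\Pb q_2}\ge\frac{\tau^2\sigma(A)^2}{1+K\Pb(A)}\ge\frac{\lambda^2\eps^2}{1+2MKh}.
\]
This exceeds $\eps^2$ for large $n$. Hence $\omega_\alpha^*(\eps)\le2\lambda r$ eventually.

Now fix $\lambda\in(0,1)$ and a density $\bar p$ with $\bar p(0)>0$ and H\"older constant at most $(1-\lambda)L/2$. Let
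\[
\phi(x)=\lambda(r-L|x|^\beta)_+,\qquad w=\int\phi=\lambda m(r),\qquad p_1=\bar p+(\phi-w\bar p),\qquad p_0=\bar p-(\phi-w\bar p).
\]
For large $n$, $p_0$ and $p_1$ are densities with H\"older constant at most $(1+w)(1-\lambda)L/2+\lambda L\le L$. Proposition~\ref{prop:dist}(i) with $\ell=-w$ and $u=\phi/\bar p$ gives $\sqrt{I_\alpha}\le\tau w\le\eps$. Since $w=o(r)$, we have $p_1(0)-p_0(0)=2\lambda r(1+o(1))$. Letting $\lambda\to1$ in both bounds completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:multi}}

Let $1\le\alpha\le\log n$ and $\delta_*=(nK^\varrho)^{-1/(1+\varrho)}$. Then $K\delta_*\le1$ and $K/4\le\tau^2\le K$. We show that $\omega_\alpha(n^{-1/2})\asymp\sqrt{\delta_*}$.

For the pair $(P_k^-,P_k^+)$ we have $\Pb=U_k$ and $s=s_k$. Apply Proposition~\ref{prop:dist}(i) with $u=s_k1_{\{|x|\le1/K\}}$, and use $|s_k(x)|\le(\delta_k/|x|)^\zeta$. This gives
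\[
\sqrt{I_\alpha}\le\frac{\delta_k^\zeta K^{\varrho/2}}{\sqrt\varrho}+\sqrt K\,\frac{\delta_k^\zeta K^{\zeta-1}}{1-\zeta}=C\,\delta_k^\zeta K^{\varrho/2},\qquad C=\frac1{\sqrt\varrho}+\frac1{1-\zeta}.
\]
Choose $k$ with $\delta_*/2\le\delta_k\le\delta_*$. Then $\sqrt{I_\alpha}\le Cn^{-1/2}$, so $\omega_\alpha^*(Cn^{-1/2})\ge\sqrt{\delta_*}$. By \eqref{eq:scale}, $\omega_\alpha(n^{-1/2})\ge\sqrt{\delta_*}/(8C)$.

For the upper bound, put $w_k=\delta_k\vee K^{-1}$. Define $f(k,x)=c_k\sgn(x)1_{\{|x|\le w_k\}}$ if $\delta_k\ge\delta_*$, and $f(k,x)=0$ otherwise. Here $c_k$ is determined by $c_k\int_0^{w_k}s_k=\sqrt{\delta_k}$. Then $P_k^\pm f=\theta(P_k^\pm)$ whenever $\delta_k\ge\delta_*$, so the bias over $\PP$ is at most $\sqrt{\delta_*}$. On $(0,w_k]$ we have $s_k\ge(\delta_k/w_k)^\zeta$, and hence $c_k\le\delta_k^{1/2-\zeta}w_k^{\zeta-1}$. Therefore, for $\delta_k\ge\delta_*$,
\[
P_k^\pm f^2=c_k^2w_k\le(w_k/\delta_k)^\varrho\le(K\delta_*)^{-\varrho}=n\delta_*,\qquad c_k^2/\tau^2\le4c_k^2w_k\le4n\delta_* .
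\]
So $T_{1/\sqrt n}(f,0)\le3\sqrt{\delta_*}$, and Proposition~\ref{prop:construct} gives $\omega_\alpha(n^{-1/2})\le6\sqrt{\delta_*}$.

The order of $\omega_{TV}$ follows from the case $\alpha=1$, by \eqref{eq:sandwich} and monotonicity. The case $\alpha=\log n$ and \eqref{eq:sandwich} give $\omega_H(\eps)\lesssim\eps$. The pairs $(P^{-t},P^t)$ on the segment between $P_1^-$ and $P_1^+$ have $d_H\le\sqrt2\,t$, which gives $\omega_H(\eps)\gtrsim\eps$.\qed

\section{Auxiliary results}

\subsection{Proof of Proposition~\ref{prop:dist}}\label{app:dist}

We may assume $P_0\ne P_1$.

(i) Fix a finite channel with non-zero members. On finite signed measures consider the seminorm $\|\pi\|=(\sum_j(\pi q_j)^2/\Pb q_j)^{1/2}$. We must bound $\|\sigma\|$. Since $\Pb s=0$,
\[
\sigma=(\ell-\Pb\ell)\cdot\Pb+(u-\Pb u)\cdot\Pb ,
\]
where $f\cdot\Pb$ is the measure with $\Pb$-density $f$. By the Cauchy--Schwarz inequality, the first term has squared seminorm at most $\sum_j\Pb((\ell-\Pb\ell)^2q_j)=\Var_{\Pb}\ell$.

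For a probability measure $R$, the ratios $r_j=Rq_j/\Pb q_j$ lie in $[1/K,K]$ and have mean $1$ under the weights $\Pb q_j$. Expanding $\sum_j(K-r_j)(r_j-1/K)\Pb q_j\ge0$ gives
\[
\|R-\Pb\|^2\le K+1/K-2=\tau^2 .
\]
Write the positive and negative parts of $u$ as $u_\pm\cdot\Pb=(\Pb u_\pm)R_\pm$, with probability measures $R_\pm$. The second term is then $(\Pb u_+)(R_+-\Pb)-(\Pb u_-)(R_--\Pb)$, and its seminorm is at most $\tau\Pb|u|$.

(ii) Let $\eps=d_\alpha$ and $c=\tau\eps$. Let $\ell$ be $s$ clipped to $[-c,c]$, and put $u=s-\ell$ and $w=\Pb\ell^2$. Then
\[
\eps^2=\Pb h_c(s)=w+2c\,\Pb|u|=2\sigma\ell-w .
\]
By (i),
\[
\sqrt{I_\alpha}\le\sqrt w+\tau\Pb|u|\le\frac\eps2+\frac{w+2c\Pb|u|}{2\eps}=\eps .
\]
Conversely, use the dyadic channel with $f=\ell$ and $B=c$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:dyadic} give
\[
\sum_yF(q_y)\ge\frac{(\sigma\ell)^2}{\E_{\Pb}Z^2}\ge\frac{(\eps^2+w)^2}{4(10w+16\eps^2)}\ge\frac{\eps^2}{64}.
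\]

(iii) The upper bounds follow from \eqref{eq:hbounds}. With $\eps=d_\alpha$, Jensen's inequality gives $h_\tau(\dtv/\eps)\le\Pb h_\tau(s/\eps)=1$. By \eqref{eq:hbounds} again, $\dtv/\eps\le1\vee\tau^{-1}$.

(iv) If $g\ne0$, rescale it so that $1\le g\le K$. Both $q_1=g/(K+1)$ and $q_2=1-q_1$ take values in $[1/(K+1),K/(K+1)]$, so they form a finite channel. Hence
\[
I_\alpha\ge F(q_1)=(\sigma g/\Pb g)^2\,\Pb q_1\ge(\sigma g/\Pb g)^2/(K+1).
\]
\qed

\subsection{Sequentially interactive channels}\label{app:seq}

In a sequentially interactive channel, $Z_i\in\R^q$ is drawn from a kernel $Q_i(\cdot|x_i,z_{1:i-1})$ that satisfies $Q_i(A|x,z_{1:i-1})\le KQ_i(A|x',z_{1:i-1})$ for all $A,x,x',z_{1:i-1}$. Fix $x^*\in\X$, let $A_k(z_i)$ be the dyadic cube of side $2^{-k}$ containing $z_i$, and put
\[
g_i(z,x)=\limsup_{k\to\infty}\frac{Q_i(A_k(z_i)\,|\,x,z_{1:i-1})}{Q_i(A_k(z_i)\,|\,x^*,z_{1:i-1})},
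\]
reading $0/0$ as $1$ here. This function is jointly measurable, and $g_i(z,\cdot)\in\C$ for every $z$. By martingale convergence, it is a density of $Q_i(\cdot|x,z_{1:i-1})$ with respect to $Q_i(\cdot|x^*,z_{1:i-1})$. So \eqref{eq:product} holds with $\nu=Q(\cdot|x^*,\dots,x^*)$.

\end{document}
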